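# Anomaly-induced half-turn of the electric field in strong-field QED$_{2+1}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In two spatial dimensions, electric fields beyond the Schwinger limit expose the parity anomaly of quantum electrodynamics, and lattice simulations show that the resulting current rotates the field. Analytic results for this current have so far required a prescribed field. We solve the homogeneous mean-field dynamics with back-action in the strong-field limit, from the initial vacuum until just after the first field reversal. The error bounds are uniform in the ultraviolet cutoff and hold down to zero fermion mass. The rotation obeys a closed linear equation in which the pair plasma enters at the same order as the anomaly and amplifies its effect. The field does not pass through zero when it reverses, but makes a half-turn whose sense is fixed by the anomaly. Its minimal strength grows as the $3/4$ power of the initial field, and the duration of the turn is independent of the coupling.

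---

***Introduction.*** A single Dirac fermion in $2+1$ dimensions cannot be quantized so that both parity and gauge invariance survive [1–3]. This parity anomaly was recently realized in a two-dimensional experiment [4] and is being studied in Hamiltonian lattice QED [5]. In weak fields the anomalous current can be hidden by an opposite current induced by the fermion mass $m$. Fields above $E_c=m^2/e$ create pairs [6] and remove this compensation.

For a static field, the mass-induced Hall current was obtained by Dóra and Moessner [7]; see also Ref. [8]. Ott, Zache, Mueller and Berges [9] combined it with the anomaly and found in real-time lattice simulations that the net current rotates a dynamical field. Their formula takes the field as input and does not predict this motion. Back-action has been treated for fields of fixed direction, with kinetic equations [10,11], in graphene [8] and in $1+1$ dimensions [12]. A related rotation in $3+1$ dimensions is known from simulations [13], and rigorous kinetic limits with Landau–Zener transitions exist for external potentials [14]. We know of no analytic solution for the rotation. The obstacle is that the transverse current is a small correction to the conduction current, so the leading kinetic description does not determine it.

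In this work, we derive the self-consistent evolution of both field components from the Dirac and Maxwell equations, with error bounds. The static formula is shown to remain valid on time average, but it supplies only part of the transverse current. The other part comes from the inertia of the produced pairs and converts a small deflection into a complete half-turn.

***Parity-odd currents without back-action.*** We consider $N_f$ fermions of equal mass, initially in the vacuum, and a homogeneous field $\mathbf E(0)=(E_0,0)$. As in the simulations of Ref. [9], the gauge field is a classical mean field. This is the leading order at large $N_f$ with $N_fe^2$ fixed. We measure momenta and inverse times in units of $\sqrt{eE_0}$, which leaves two parameters,

$$\mu=\frac{m}{\sqrt{eE_0}},\qquad \varepsilon^2=\frac{N_fe^2}{2\pi^2\sqrt{eE_0}} .\tag{1}$$

Both vanish for $E_0\to\infty$ at fixed mass and coupling.

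Let $\mathbf F=e\mathbf E=\dot{\mathbf a}$, with $\mathbf a(0)=0$ and $\mathbf F(0)=(1,0)$. The mode $\mathbf p$ has kinetic momentum $\mathbf k=\mathbf p+\mathbf a$ and Hamiltonian $\mathbf b\cdot\boldsymbol\sigma$, where $\mathbf b=(k_x,k_y,\mu)$. We write $\omega=|\mathbf b|$ and $\mathbf n=\mathbf b/\omega$. The Dirac equation for the unit vector $\mathbf s=\langle\boldsymbol\sigma\rangle$ and the Maxwell equation read

$$\dot{\mathbf s}=2\mathbf b\times\mathbf s,\qquad \mathbf s(0)=-\mathbf n(0),\tag{2}$$

$$\dot{\mathbf F}=-\varepsilon^2\mathbf J,\qquad \mathbf J=\frac12\int_{|\mathbf k|<\Lambda}\!d^2k\,(\mathbf s+\mathbf n)_\parallel+\frac\pi2(F_y,-F_x).\tag{3}$$

Here $\parallel$ denotes the in-plane part, and $\mathbf J/2\pi^2$ is the current per flavor. The cutoff is gauge invariant, and $\mathbf n_\parallel$ integrates to zero. The last term is the anomaly [2,3], with our $y$ axis opposite to that of Ref. [9]. For finite $\Lambda$, the current is Lipschitz in the history of the field and bounded by a multiple of $\Lambda^2+|\mathbf F|$. Picard iteration therefore gives a unique global solution with $\dot{\mathbf F}$ continuous.

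In a static field $(F,0)$ the known results [7–9] are $\dot J_x=\gamma(F)$ and $J_y=-S(F)$, with

$$\gamma(F)=F^{3/2}\exp\Big(-\frac{\pi\mu^2}{F}\Big),\qquad S(F)=\frac{\pi F}{2}\,\mathrm{erfc}\Big(\mu\sqrt{\frac\pi F}\Big).\tag{4}$$

We set $\gamma=0$ for $F\le0$. On bounded intervals both functions are Lipschitz, uniformly in $\mu$.

***Field evolution with back-action.*** In the slow time $\tau=\varepsilon t$, define $\mathcal E$ by

$$\mathcal E''=-\gamma(\mathcal E),\qquad \mathcal E(0)=1,\quad \mathcal E'(0)=0 .\tag{5}$$

This is the ultrarelativistic form of the familiar kinetic model [10]. With $\nu=-\mathcal E'$ one has $\nu^2=2\int_{\mathcal E}^1\gamma(F)\,dF$. The field $\mathcal E$ vanishes at $\tau_*=\int_0^1d\mathcal E/\nu$, and we write $\nu_*=\nu(\tau_*)$.

The new equation is the one for the transverse field,

$$G'(\tau)=S(\mathcal E(\tau))-\int_0^\tau d\tau'\,\gamma(\mathcal E(\tau'))\,\frac{\int_{\tau'}^\tau G}{\int_{\tau'}^\tau\mathcal E},\qquad G(0)=0 .\tag{6}$$

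Since $\mathcal E$ is concave, $\int_{\tau'}^\tau\mathcal E\ge(\tau-\tau')\mathcal E(\tau')/2$. The integrand is thus at most $2\sup_{[0,\tau]}|G|$ in modulus. Iteration of Eq. (6) converges on all of $[0,\tau_*]$ to a unique solution with bounded derivative. For $\tau\geq\tau_*$ we put $G=G_*\equiv G(\tau_*)$.

Fix any $\mu_0>0$. Throughout, $C$ denotes constants that depend only on $\mu_0$, while $\lesssim$ and $O(\cdot)$ allow a factor $C|\ln\varepsilon|^C$. Our main result is the following.

*Let $|\mu|\le\mu_0$, $\Lambda\ge\varepsilon^{-4}$ and $\delta=\varepsilon^{1/18}$. For sufficiently small $\varepsilon$ and all $0\le\tau\le\tau_*+\delta$, the solution of Eqs. (2) and (3) satisfies*

$$F_x=\mathcal E+O(\delta^2),\qquad \dot F_x=-\varepsilon\,[\nu+O(\delta^2)],\qquad F_y=\varepsilon\,[G+O(\delta)].\tag{7}$$

The bounds do not depend on $\Lambda$, so they also hold for any continuum limit of the field.

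We prove Eq. (7) by a continuity argument. Suppose that on an interval $[0,T]$, with $\varepsilon T\le\tau_*+\delta$,

$$|F_x-\mathcal E|+|\dot F_x/\varepsilon+\nu|\le\delta/2,\qquad |F_y|+|\dot F_y|\le\varepsilon|\ln\varepsilon| .\tag{8}$$

These inequalities are strict at $t=0$. We will show that they imply Eq. (7) and $|\dot F_y|\le C\varepsilon$ on $[0,T]$. They then remain strict, and $T$ can be extended to $(\tau_*+\delta)/\varepsilon$.

Define $t_1$ by $\mathcal E(\varepsilon t_1)=\delta$. Equation (8) has the following consequences:

- For $t\le t_1$, one has $\delta/2\le F_x\le2$.
- The remaining time is $O(\delta/\varepsilon)$. During it, $|F_x|\lesssim\delta$ and $\dot F_x<0$. Hence $k_x(t)$ has at most two monotonic pieces.
- At all times, $|\dot{\mathbf F}|\lesssim\varepsilon$, $|a_x|\lesssim1/\varepsilon$ and $|a_y|\lesssim1$.

***Fermion modes away from the gap.*** We use the first superadiabatic correction [15], $\mathbf w=-\mathbf b\times\mathbf F/2\omega^3$, which obeys $\dot{\mathbf n}=2\mathbf b\times\mathbf w$. For $\mathbf r=\mathbf s+\mathbf n+\mathbf w$, Eq. (2) gives

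$$\dot{\mathbf r}=2\mathbf b\times\mathbf r+\dot{\mathbf w},\qquad \frac{d}{dt}\big[\mathbf s\cdot(\mathbf n+\mathbf w)\big]=\mathbf s\cdot\dot{\mathbf w}.\tag{9}$$

Here $|\dot{\mathbf w}|\le|\dot{\mathbf F}|/2\omega^2+3|\mathbf F|^2/2\omega^3$. On any time interval with $\omega\ge R\ge1$, the substitution $dk_x=F_x\,dt$ in the $F_x^2$ term yields

$$\sup|\mathbf w|+\int|\dot{\mathbf w}|\,dt\lesssim R^{-2}.\tag{10}$$

On such an interval the occupation number $f=(1+\mathbf s\cdot\mathbf n)/2$ and the norm $|\mathbf s+\mathbf n|=2\sqrt f$ change only by $O(R^{-2})$.

Fix $t\le T$ and let $\rho=1+\min_{[0,t]}\omega$. At all times up to $t$,

$$|\mathbf s+\mathbf n|\lesssim\rho^{-2},\qquad f\lesssim\rho^{-4},\qquad |k_y|+|\mu|\lesssim\rho\le1+\omega .\tag{11}$$

The modes with $\rho\le R$ lie in a rectangle $|k_y|\lesssim R$, $|k_x|\lesssim R+1/\varepsilon$. Its area is $O(R^2+R/\varepsilon)$, and the integral of $1/\omega$ over it is $O(R)$. We now restrict to $|\mathbf p|<\Lambda_1\equiv\varepsilon^{-4}$ and sum over dyadic ranges of $\rho$, which gives

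$$\int_{\rho\ge R}\frac{d^2p}{\rho^2\omega}\lesssim\frac1R,\qquad \int\frac{d^2p}{\rho\,\omega}\lesssim1,\qquad \int_{\rho\ge R}\frac{d^2p}{\rho^2}\lesssim\frac1{\varepsilon R}+1 .\tag{12}$$

To justify this restriction, take a mode with $\mathbf k(t)=k\hat{\mathbf k}$ and $k\ge\Lambda_1$. Let $U(t,t')$ be the rotation generated by Eq. (2), and $U_0(t,t')$ the one generated by the component of $\mathbf b$ along $\hat{\mathbf k}$ alone. With $u=t-t'$, the angle of $U_0$ is $2ku+\chi$, where $\chi$ is independent of $k$ and $|\chi|\le3u^2$.

The rest of $\mathbf b$ is $O(1/\varepsilon)$ and has a bounded derivative. In the frame of $U_0$ it rotates at a rate of order $k$, so its time integral is $O(1/\varepsilon k)$. Integrating Duhamel's formula by parts gives $U-U_0=O(\varepsilon^{-3}/k)$. Equation (9) with $\mathbf r(0)=\mathbf w(0)$ is then solved by

$$\mathbf r(t)=-\frac1{2k^2}\int_{[0,t]}U_0(t,t')\,\big[\hat{\mathbf k}\times d\mathbf F(t')\big]+O(\varepsilon^{-3}k^{-3}),$$

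where $d\mathbf F$ includes the jump $\mathbf F(0)$ at $t'=0$.

The vector in brackets is normal to the plane. The in-plane part of the integrand is therefore proportional to $\sin(2ku+\chi)$, and

$$\Big|\int_{\Lambda_1}^\Lambda\frac{dk}k\sin(2ku+\chi)\Big|\le\frac C{1+\Lambda_1u}.$$

For $\Lambda_1u\ge1$ this follows by partial integration. For $\Lambda_1u<1$ the sine integral is bounded, and the logarithm from the cosine integral is multiplied by $|\sin\chi|\le3u^2$.

Since also $|\mathbf w_\parallel|\lesssim k^{-3}$, the modes with $k\ge\Lambda_1$ contribute $O(\varepsilon+(1+\Lambda_1t)^{-1})$ to $\mathbf J$. Replacing the disc $|\mathbf k|<\Lambda_1$ by $|\mathbf p|<\Lambda_1$ costs $O(\varepsilon^3)$, by Eq. (11). These errors and their time integrals are $O(1)$, which is negligible below.

Next we isolate the oscillating part of the transverse current. Write $\mathbf s+\mathbf n=2f\mathbf n+\mathbf s_\perp$ and let $\mathbf v=\mathbf b/[2(1+\omega^2)]$. Equation (2) gives $\mathbf s_\perp=\mathbf s_\perp/(1+\omega^2)-\mathbf v\times\dot{\mathbf s}$. Using $\mathbf v\times\mathbf n=0$ and $\dot{\mathbf v}\times\mathbf n=\mathbf F\times\mathbf n/[2(1+\omega^2)]$, we obtain

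$$(\mathbf s+\mathbf n)_y=2fn_y-\frac d{dt}\big[\mathbf v\times(\mathbf s+\mathbf n)\big]_y+\eta,\qquad |\eta|\lesssim\frac{\rho^{-2}+|\mu|/\omega}{1+\omega^2}.\tag{13}$$

By Eq. (11), the terms $2fn_y$ and $\eta$ and the square bracket are each $O(1/\rho^2\omega)$. Equation (12) then shows that any set of modes with $\rho\ge R$ obeys

$$\Big|\int_{t_a}^{t_b}dt'\!\int d^2p\,(\mathbf s+\mathbf n)_y\Big|\lesssim\frac{1+t_b-t_a}R .\tag{14}$$

For $R=1$ this covers all modes.

***Passage through the gap.*** Put $K=\delta^{-1}$ and $L=\delta^{-3}$, and recall that $\varepsilon=\delta^{18}$. We call a mode *regular* if

1. $k_x(0)\le-2L$, and $k_x\ge2L$ at all times between $\min(t,t_1)$ and $t$;
2. $|q|\le K$, where $q=k_y(t_c)$ and $t_c$ is the unique time at which $k_x=0$.

The time $t_c$ and the field $F_c=F_x(t_c)$ depend only on $p_x$, with $|dp_x|=F_c\,dt_c$.

Every other mode either has $\rho>K/2$ or is what we call an *edge mode*. Edge modes have $|k_y|\le K$ throughout, since $|a_y|\ll K$, and therefore violate condition 1. Their $p_x$ lies in a set of length $O(L)$ if $t\le t_1$. In general the length is $O(\delta^2/\varepsilon)$, since this bounds the change of $a_x$ after $t_1$.

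For a regular mode, consider the window $|t'-t_c|\le L/F_c\lesssim\delta^{-4}$ and the static-field Hamiltonian

$$\mathbf b^0=(F_c(t'-t_c),\,q,\,\mu).$$

In the window, $|\mathbf b-\mathbf b^0|\lesssim\varepsilon|t'-t_c|(1+|t'-t_c|)\lesssim\delta^{10}$. The window thus lies inside $[0,\min(t,t_1)]$, and outside it $|k_x|\ge L/2$.

Let $\mathbf s^0$ solve Eq. (2) for $\mathbf b^0$, with occupation number zero at $t'\to-\infty$. The Landau–Zener formula [16] states that its occupation number at $t'\to+\infty$ is

$$f_c=\exp(-\pi M^2/F_c),\qquad M^2=q^2+\mu^2 .\tag{15}$$

Equation (10) also holds for $\mathbf b^0$ on the two half-lines outside the window. Hence $\mathbf s$ and $\mathbf s^0$ enter the window with a difference $O(L^{-2})=O(\delta^6)$. Inside it, the difference grows by at most $2\int|\mathbf b-\mathbf b^0|\,dt'\lesssim\delta^6$. Moreover, $|\mathbf n-\mathbf n^0|\le2|\mathbf b-\mathbf b^0|/(F_c|t'-t_c|)\lesssim\delta^{13}$. Applying Eq. (10) once more, we have

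$$\mathbf s+\mathbf n=\mathbf s^0+\mathbf n^0+O(\delta^6)\ \text{ in the window},\qquad f=\begin{cases}O(\delta^6)&\text{before it,}\\ f_c+O(\delta^6)&\text{after it.}\end{cases}\tag{16}$$

***Self-consistent currents.*** We begin with the longitudinal component, $(\mathbf s+\mathbf n)_x=2fn_x+s_{\perp x}$. The second term obeys

$$|s_{\perp x}|\le|\mathbf s_\perp|\sqrt{1-n_x^2}\lesssim1/\rho\omega ,$$

so it contributes $O(1)$ to $J_x$ by Eq. (12).

In the first term, the modes with $\rho>K/2$ contribute $O(\delta^3/\varepsilon)$. Edge modes contribute $O(\delta^2/\varepsilon)$, because $\int dp_y\,\rho^{-2}\lesssim1$. Regular modes have $n_x=1+O(K^2/L^2)$, and $\int dq\,f_c=\gamma(F_c)/F_c$. Extending the range of $t_c$ to $[0,t]$ costs another $O(\delta^2/\varepsilon)$. Therefore

$$\varepsilon J_x=\int_0^\tau\gamma(F_x)\,d\tau'+O(\delta^2).\tag{17}$$

Since $dF_x/d\tau=-\varepsilon J_x$, comparison with Eq. (5) and Grönwall's inequality prove the first two statements in Eq. (7).

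The same division bounds $|J_y|\le\int d^2p\sqrt f+O(1)$. Regular modes have $\sqrt f\le\exp(-\pi q^2/4)+O(\delta^3)$ and contribute at most $C/\varepsilon$. All others contribute $O(\delta/\varepsilon)$. Hence $|\dot F_y|\le C\varepsilon$.

We now compute $\int_0^tJ_y\,dt'$ for $t\le t_1$, with error $O(\delta/\varepsilon)$. Equation (14) disposes of the non-regular modes with $\rho>K/2$. Edge modes occupy an area $O(LK)$. By Eq. (13) and $dt'\le2\,dk_x/\delta$, each contributes $O(K/\delta)$, so their total $O(\delta^{-6})$ is negligible. It remains to integrate the regular modes over time and over $|q|\le K$ at fixed $p_x$, with error $O(\delta)$.

*Inside the window*, Eq. (16) lets us use the static solution at a cost $O(\delta^6\delta^{-4}K)=O(\delta)$. The $x$ component of Eq. (2) gives the exact identity

$$s^0_y=\frac q{M^2}\,(qs^0_y+\mu s^0_z)-\frac\mu{2M^2}\,\dot s^0_x .\tag{18}$$

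As in Ref. [7], a rotation about the $x$ axis shows that $s^0_x$ and $qs^0_y+\mu s^0_z$ depend on $q$ only through $M$. The first term in Eq. (18) and $n^0_y$ are therefore odd in $q$ and drop out.

Across the window, $s^0_x$ changes from $1$ to $2f_c-1$, up to $O(K/L)$. Since $\int dq\,|\mu|/M^2\le\pi$, the window contributes

$$\int_{-\infty}^\infty dq\,\frac{\mu\,(1-f_c)}{M^2}+O(\delta)=\pi\,\mathrm{erf}\Big(\mu\sqrt{\frac\pi{F_c}}\Big)+O(\delta).\tag{19}$$

The integral is evaluated by differentiating with respect to $\pi/F_c$.

*Outside the window*, we use Eq. (13). The errors per mode are as follows:

- The total derivative and $\eta$ give $O(1/\delta L)=O(\delta^2)$.
- Replacing $f$ by $0$ or $f_c$ gives $O(\delta^6K/\delta)=O(\delta^4)$.
- Replacing $\omega$ by $k_x$ after the window gives $O(K^3/\delta L^2)=O(\delta^2)$.

Each is $O(\delta)$ after the $q$ integration. What remains is the time integral of $2f_ck_y/k_x$, where

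$$k_y=q+a_y(t')-a_y(t_c),\qquad k_x=a_x(t')-a_x(t_c).$$

The term $q/k_x$ has a logarithmically large time integral, but it is odd in $q$ and cancels. The other term is $O(\varepsilon/\delta)$, so its integral may be started at $t_c$. This part therefore contributes

$$\frac{2\gamma(F_c)}{F_c}\int_{t_c}^tdt'\,\frac{a_y(t')-a_y(t_c)}{a_x(t')-a_x(t_c)}+O(\delta).\tag{20}$$

We integrate Eqs. (19) and (20) with the measure $\tfrac12F_c\,dt_c$. Extending $t_c$ to $[0,t]$ costs only $O(L/\delta)$. Adding the anomaly, we find

$$\int_0^tJ_y\,dt'=\int_0^tdt'\bigg[-S(F_x(t'))+\int_0^{t'}dt_c\,\gamma(F_c)\,\frac{\int_{t_c}^{t'}F_y}{\int_{t_c}^{t'}F_x}\bigg]+O\Big(\frac\delta\varepsilon\Big).\tag{21}$$

By Eq. (3), $F_y/\varepsilon$ thus satisfies the integrated form of Eq. (6), with $F_x$ in place of $\mathcal E$ and an error $O(\delta)$. Restoring $\mathcal E$ costs another $O(\delta)$, because $F_x-\mathcal E=O(\delta^2)$ while both are at least $\delta/2$. The kernel of Eq. (6) is bounded, so Grönwall's inequality gives $F_y/\varepsilon=G+O(\delta)$ up to $t_1$.

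After $t_1$, Eq. (14) with $R=1$ shows that $F_y/\varepsilon$ changes by $O(\delta)$, as does $G$. This proves the last statement in Eq. (7) and closes the continuity argument.

Equation (21) also clarifies the role of the static formula. Its derivation used only the properties (8) of the field, so it applies equally to test fermions of mass $-m$. At fixed field, the double integral is even in $m$. The time integral of the $m$-odd transverse current is therefore given, to leading order, by the error function evaluated at the instantaneous field. This justifies the adiabatic approximation of Ref. [9] before the reversal. The double integral is an additional current of the same order, which that approximation does not describe.

***Anomalous half-turn of the field.*** For $\tau<\tau_*$ the field angle is $\phi\simeq\varepsilon\theta$, with $\theta=G/\mathcal E$. Let $\Omega=\theta'$, $X=\int_0^\tau\mathcal E$ and $X_*=X(\tau_*)$. Integrating $\int G=\int\theta\,dX$ by parts and using $\nu=\int_0^\tau\gamma$, Eq. (6) becomes

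$$\mathcal E\,\Omega=S+\int_0^\tau W(\tau,u)\,\Omega(u)\,du,\qquad W(\tau,u)=\int_0^u d\tau'\,\gamma(\mathcal E(\tau'))\,\frac{X(u)-X(\tau')}{X(\tau)-X(\tau')}.\tag{22}$$

Both $S$ and $W$ are positive, so iteration gives $\Omega>S/\mathcal E$ for $\tau>0$. The rate $S/\mathcal E$ is what the Hall current would produce if the conduction current stayed parallel to the field. It is bounded and would leave $\phi$ of order $\varepsilon$. The pairs, however, lag behind the turning field, and their current always speeds up the rotation.

To quantify this, we use

$$\nu(u)\,[1-\mathcal E(u)]\le W(\tau,u)\le\nu(u)\,X(u)/X(\tau).\tag{23}$$

The upper bound follows by setting $X(\tau')=0$ in the fraction.

For the lower bound, replace $X(\tau)$ by $X_*$ and use $X(\tau')$ as the integration variable. Both the weight $\gamma/\mathcal E$ and the fraction decrease in this variable. With $z=1-X(u)/X_*$, Chebyshev's integral inequality gives

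$$\frac W\nu\ge1+\frac{z\ln z}{1-z}\ge1-\sqrt z .$$

Finally, $\mathcal E^2$ is a concave function of $X$, because $d\mathcal E^2/dX=-2\nu$. Hence $z\le\mathcal E(u)^2$, which completes the proof of Eq. (23).

Now set $Z_+=\int_0^\tau\nu X\Omega$ and $Z_-=\int_0^\tau\nu(1-\mathcal E)\Omega$. Equations (22) and (23) give $S+Z_-\le\mathcal E\Omega\le S+Z_+/X$, and therefore

$$(\mathcal EZ_+)'\le\nu XS,\qquad \big(\mathcal E\exp(-\mathcal E)\,Z_-\big)'\ge\nu\,(1-\mathcal E)\exp(-\mathcal E)\,S .$$

As $\tau\to\tau_*$, one has $\mathcal E^2\Omega=\mathcal EG'+\nu G\to\nu_*G_*$. Integrating with $\nu\,d\tau=-d\mathcal E$, we arrive at

$$0<\int_0^1d\mathcal E\,S(\mathcal E)\,(1-\mathcal E)\exp(-\mathcal E)\ \le\ \nu_*G_*\ \le\ \int_0^1d\mathcal E\,S(\mathcal E)\,\frac{X}{X_*}.\tag{24}$$

The transverse field thus survives when the longitudinal field vanishes. By Eq. (7), $F_x$ has a single zero $t_*$, with $\varepsilon t_*=\tau_*+O(\delta^2)$. For $t\ge t_1$ we have $F_x=-\varepsilon\nu_*(t-t_*)$ and $F_y=\varepsilon G_*$, both with relative error $O(\delta)$. For $t\le t_1$ the angle is $O(\varepsilon/\delta)$. On the whole time interval, then,

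$$\phi(t)=\frac\pi2+\arctan\frac{\nu_*(t-t_*)}{G_*}+O(\delta),\qquad \min_t|\mathbf F|=\varepsilon G_*\,[1+O(\delta)] .\tag{25}$$

The field vector sweeps from $\phi=0$ to $\phi\simeq\pi$ without passing through zero.

The sense of the turn is the same for both signs of $m$, because $S>0$. Without the anomaly, $\mathrm{erfc}$ in Eq. (4) would be replaced by $-\mathrm{erf}$. Then $G$ would be odd in $m$ and would vanish as $\mu\to0$. In the strong-field limit the half-turn is therefore due to the anomaly alone.

Since Eq. (7) is uniform in $\mu$, we may take $E_0\to\infty$ at fixed $m$, $e$ and $N_f$. Let $\Delta t$ be the time in which $\phi$ grows from $\pi/4$ to $3\pi/4$. In physical units,

$$t_*\simeq\frac{\sqrt2\,\pi\,\tau_*}{\sqrt{N_f}\,e\,(eE_0)^{1/4}},\qquad E_{\min}\simeq\frac{G_*\sqrt{N_f}}{\sqrt2\,\pi}\,(eE_0)^{3/4},\qquad \Delta t\simeq\frac{2G_*}{\nu_*\sqrt{eE_0}} .\tag{26}$$

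The constants depend continuously on $\mu$ and take their $\mu=0$ values in this limit. These are $\nu_*=2/\sqrt5$ and $\tau_*=B(\tfrac25,\tfrac12)/\sqrt5\approx1.645$, where $B$ is the beta function. Equation (24) becomes

$$0.18<\frac{\sqrt5\,\pi}4\,\big[3\exp(-1)-1\big]\le G_*\le\frac{\sqrt5\,\pi}8\,\frac{B(\frac85,\frac12)}{B(\frac45,\frac12)}<0.58 .\tag{27}$$

The Taylor series of Eq. (6), $G=\frac\pi2\big(\tau-\frac5{12}\tau^3+\frac{49}{960}\tau^5-\dots\big)$, continued to order $\tau^9$, suggests $G_*\approx0.4$. Only the bounds in Eq. (27) are proved.

***Conclusions.*** We have extended the analytic description of anomaly non-cancellation from a static background to a field that is depleted and reversed by its own pairs. The anomaly and the inertia of the plasma combine into the linear equation (6). Its solution fixes the sense, the time profile and the minimal field of the first half-turn. At given force $eE_0$, the duration of the turn is asymptotically independent of the coupling and the number of flavors, which offers a parameter-free test for simulations.

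The result concerns the homogeneous mean-field equations and is asymptotic in $\varepsilon$. We have not optimized the error exponent, and it gives no quantitative control at the value $\varepsilon\approx0.2$ simulated in Ref. [9]. The derivation ends shortly after the first reversal. Later, pairs return to the gap and the denominator in Eq. (6) develops zeros. The subsequent half-turns require a treatment of repeated Landau–Zener passages and remain open.
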